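\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{question}[pro]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}

\title[Minimal genus splittings of both types]
{Graph manifolds with both strongly irreducible and weakly reducible minimal genus Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K30, 57K35}
\keywords{3-manifold, Heegaard splitting, strong irreducibility, weak reducibility}

\begin{document}

\begin{abstract}
Kobayashi and Rieck proved that infinitely many closed 3-manifolds of Heegaard genus 3 have both a strongly irreducible and a weakly reducible splitting of that genus. We give a short proof, using examples whose genus can be read from their first homology. The construction extends to every genus $g\geq 3$.
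\end{abstract}

\maketitle

In some 3-manifolds the type of a minimal genus Heegaard splitting is forced. It is strongly irreducible when the manifold is irreducible and non-Haken, by Casson and Gordon \cite{CG}, and it is reducible when the manifold is a nontrivial connected sum, by Haken \cite{Haken}. Moriah asked whether the two types can ever occur together:

\begin{question}[\cite{Moriah}, Question~1.2]
Does some 3-manifold have two Heegaard splittings of minimal genus, one weakly reducible and the other strongly irreducible?
\end{question}

Kobayashi and Rieck showed that the answer is yes:

\begin{thm}[\cite{KR}]
\label{thm:main}
Infinitely many closed, orientable 3-manifolds have Heegaard genus 3 and possess both a strongly irreducible and a weakly reducible Heegaard splitting of genus 3.
\end{thm}

Their proof, which also appears in \cite{Problems}, is the only one we know. It glues a trefoil exterior and a figure eight knot exterior to a hyperbolic 2-bridge link exterior. It then appeals to Kobayashi's criterion for strong irreducibility \cite{Ko92}, to his classification of genus 2 manifolds with a nontrivial torus decomposition \cite{Ko84}, and to amalgamation \cite{Schultens}.

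In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} without appealing to these. Our manifold $M_n$ is a trefoil exterior glued to a Seifert fibered space over a one-holed torus. Its first homology is $\Z^2\oplus\Z/(6n+1)$, which shows both that the genus is at least 3 and that the examples are distinct. One splitting comes from the cabling annulus of the trefoil, and the other from its bridge sphere. In Section~\ref{sec:higher} we obtain examples of every genus $g\geq3$ (Theorem~\ref{thm:higher}), for which \cite{KR} suggests a different strategy without proof. We do not treat the manifolds with boundary that are also constructed in \cite{KR}.

Several ideas are borrowed. The cabling annulus plays the same role in \cite{KR}. Producing strongly irreducible splittings by twisting along a curve is due to Casson and Gordon; see the appendix of \cite{MS}. Proposition~\ref{pro:SI}, which we prove in full, is the case of the $(2,2n)$ torus link in Kobayashi's construction \cite[Proposition~3.1]{Ko92}, and the use of outermost arcs in a four-holed sphere is his. That a 2-bridge knot exterior costs little genus when its meridian is glued to a Seifert fiber can be seen in \cite{Ko84} and \cite{Morimoto}.

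All manifolds are compact and orientable. A Heegaard splitting $V\cup V'$ is \emph{weakly reducible} if $V$ and $V'$ contain essential disks with disjoint boundaries, and \emph{strongly irreducible} otherwise. Beyond standard cut-and-paste arguments, we use only the formula
\begin{equation}
\label{eq:twist}
i(T_b^{\,n}(\delta),\delta)=|n|\,i(b,\delta)^2
\end{equation}
of \cite[Proposition~3.2]{FM}. Here $b$ and $\delta$ are essential simple closed curves in a surface, $T_b$ is the Dehn twist along $b$, and $i$ is the geometric intersection number.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Attaching products}

We recognize all of our handlebodies by the following observation.

\begin{lem}
\label{lem:handles}
Let $F$ be a connected surface, and let $e$ be a nonempty union of some, but not all, of its boundary circles. Gluing $F\times[0,1]$ to a 3-manifold along $e\times[0,1]$ has the effect of attaching $-\chi(F)$ 1-handles.
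\end{lem}

\begin{proof}
The surface $F$ is a collar of $e$ with $-\chi(F)$ bands attached.
\end{proof}

\subsection{Strongly irreducible splittings from a torus with holes}

Let $S$ be a torus with $r+1\geq2$ holes. (Theorem~\ref{thm:main} needs only $r=1$.) Let $c$ be one boundary circle and $d$ the union of the other $r$. Divide $S^1$ at the points $\pm1$ into two arcs $I$ and $I'$, and let $t$ denote the homology class of the circles $\{\mathrm{pt}\}\times S^1$ in $S\times S^1$. We close up $S\times S^1$ in two steps.

\begin{enumerate}
\item To each torus of $d\times S^1$, glue a union of two solid tori that meet in an annulus whose core winds at least twice around each of them. Do this so that one solid torus is attached along a component of $d\times I$ and the other along a component of $d\times I'$. Let $N$ and $N'$ be the unions of the solid tori of the first and second kind, and put $A=N\cap N'$.
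\item To $c\times S^1$, glue a solid torus $U$ with meridian $t+nc$.
\end{enumerate}

The curves $c\times\{\pm1\}$ are longitudes of $U$. They therefore bound an annulus $B$ that cuts $U$ into a collar $U_0$ of $c\times I$ and a collar $U_0'$ of $c\times I'$. Put
\[
V=N\cup(S\times I)\cup U_0,\qquad V'=N'\cup(S\times I')\cup U_0'.
\]
By Lemma~\ref{lem:handles}, each of these consists of $r$ solid tori joined by $r+1$ 1-handles. So $V\cup V'$ is a Heegaard splitting of genus $r+2$, with surface $\Sigma=A\cup(S\times\{\pm1\})\cup B$.

\begin{pro}
\label{pro:SI}
If $n\geq2$, then $V\cup V'$ is strongly irreducible.
\end{pro}

\begin{proof}
Choose a nonseparating arc $a\subset S$ with both ends on $c$. A regular neighborhood $K$ of $c\cup a$ is a pair of pants. Call its other boundary circles $k_1$ and $k_2$, and let $Q$ be the closure of $S\setminus K$. Then $P=(K\times\{\pm1\})\cup B$ is a four-holed sphere in $\Sigma$.

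Extend the rectangles $a\times I$ and $a\times I'$ across the collars to disks $\Delta\subset V$ and $\Delta'\subset V'$. Their boundaries $\delta,\delta'\subset P$ agree outside $B$, and each crosses $B$ twice. For an endpoint $q$ of $a$, the arcs of $\delta$ and $\delta'$ in $B$ that start at $(q,1)$ form a loop homotopic in $U$ to $\{q\}\times S^1$. Since $t=-nc$ in $U$, this loop winds $n$ times around $B$. Thus $\delta'=T_b^{\pm n}(\delta)$, where $b$ is the core of $B$. As $a$ is essential in $K$, we have $i(b,\delta)=2$ in $P$, and \eqref{eq:twist} gives
\begin{equation}
\label{eq:4n}
i(\delta,\delta')=4n.
\end{equation}

Let $\Gamma=\del Q\times\{\pm1\}$. Call a curve in $\Sigma$ \emph{tight} with respect to a family of disjoint curves if every arc into which the family cuts it is essential in the piece of $\Sigma$ containing that arc.

\begin{claim}
Let $\gamma$ bound an essential disk in $V$ and be tight with respect to $\Gamma$. Then for some component $\alpha$ of $\gamma\cap P$, the curve $\delta$ is isotopic in $P$ to a component of the frontier of a regular neighborhood of $\alpha\cup\del P$. The same holds for $V'$ and $\delta'$.
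\end{claim}

By symmetry it suffices to treat $V$. After an isotopy supported in the interior of $P$, we may assume that $\gamma$ is tight with respect to $\Gamma\cup\delta$. The surface $Z=\Delta\cup(\del Q\times I)$ cuts $V$ into $N$, $Q\times I$, and collars of $k_1\times I$ and $k_2\times I$. Its boundary cuts $\Sigma$ into $A$, $Q\times\{\pm1\}$, and two pairs of pants $P_1,P_2$, where $\del P_j=\delta\cup(k_j\times\{\pm1\})$.

The inclusion $S\times I\subset V$ is an isomorphism on rational homology, so no curve of $\Gamma$ is null-homologous in $V$. Hence the annuli in $Z$ are incompressible, and $\gamma$ bounds a disk $D\subset V$ that meets $Z$ only in arcs.

Suppose that $D$ misses $Z$. Then $\gamma$ is not in $Q\times\{\pm1\}$, since $D$ would project to a null-homotopy of $\gamma$ in $Q$. So $\gamma$ lies in an annulus or a pair of pants and is parallel there to a boundary curve, which can only be $\delta$. Take $\alpha=\gamma$.

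Otherwise, an outermost arc $\beta$ of $D\cap Z$ cuts a disk $D_0$ from $D$, with $\del D_0=\alpha\cup\beta$ and $\alpha\subset\gamma$. Three possibilities can be excluded.
\begin{enumerate}
\item $D_0\subset Q\times I$. Projecting $D_0$ to $Q$ gives a homotopy of $\alpha$ into $\del Q$ that fixes its ends. This contradicts tightness.
\item $D_0\subset N$. Then $\alpha$ spans an annulus of $A$, so $\del D_0$ has algebraic intersection $\pm1$ with its core. But that core winds at least twice around the solid torus.
\item $\beta\subset\Delta$. Then $\alpha$ is an essential arc in some $P_j$ with both ends on $\delta$. So $\del D_0$ is homotopic in $V$ to a copy of $k_j$, which is not null-homologous.
\end{enumerate}
Therefore $\alpha$ is an essential arc in some $P_j$ with its ends on $k_j\times\{\pm1\}$. In particular it is a component of $\gamma\cap P$. It either joins the two copies of $k_j$, or joins one copy to itself and separates the other from $\delta$. In both cases the frontier of a neighborhood of $\alpha\cup\del P$ contains a curve parallel to $\delta$. The claim follows.

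Now suppose that disjoint curves $\gamma$ and $\gamma'$ bound essential disks in $V$ and $V'$. Isotope $\gamma\cup\gamma'$ to meet $\Gamma$ minimally, so that both curves are tight. The claim provides disjoint $\alpha\subset\gamma$ and $\alpha'\subset\gamma'$. Form the neighborhood of $\alpha\cup\del P$ from a collar of $\del P$ and a strip along $\alpha$. Form that of $\alpha'\cup\del P$ from a narrower collar and a strip along $\alpha'$, disjoint from the first strip. The two frontiers meet only where the sides of the second strip leave the wider collar, hence in at most four points. Thus $i(\delta,\delta')\leq4$, contrary to \eqref{eq:4n}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Take $r=1$, so that $S$ is a torus with two holes $c$ and $d$. Let $E$ be the exterior of the trefoil. The trefoil lies on a Heegaard torus of $S^3$, and this torus cuts $E$ along an annulus $A$ into solid tori $N$ and $N'$. The core of $A$ winds twice around $N$ and three times around $N'$. Each component of $\del A$ meets a meridian of the knot once and is homologous in $E$ to six meridians.

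Glue $E$ to $d\times S^1$ as in step (1), with the circles $\{\mathrm{pt}\}\times S^1$ as meridians of the knot. Choose orientations so that $c=d$ in $H_1(S)$ and $d=6t$ in $H_1(E)$. For $n\geq2$, fill $c\times S^1$ along $t+nc$ as in step (2), and call the resulting closed orientable manifold $M_n$. By Proposition~\ref{pro:SI}, $M_n$ has a strongly irreducible splitting of genus 3.

We have $H_1(S\times S^1)=\Z^2\oplus\Z c\oplus\Z t$ and $H_1(E)=\Z t$. The two gluings impose the relations $c=6t$ and $t+nc=0$, so
\[
H_1(M_n)\cong\Z^2\oplus\Z/(6n+1).
\]
This group cannot be generated by two elements, so $M_n$ has Heegaard genus 3. Moreover, the manifolds $M_n$ are pairwise non-homeomorphic.

It remains to find a weakly reducible splitting of genus 3. Cap off $c$ with a disk for a moment, and choose two parallel nonseparating arcs with ends on $d$ that have this disk between them. These arcs cut $S$ into two annuli: $R$, which has $c$ as a boundary circle, and $R'$. They also cut $d$ into four arcs, lying alternately in $R$ and $R'$.

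A 2-bridge sphere of the trefoil cuts $E$ into two trivial tangle exteriors $H$ and $H'$. It cuts $\del E$ into four meridional annuli, lying alternately in $H$ and $H'$. After an isotopy of the sphere, $H$ is attached to $R\times S^1$ and $H'$ to $R'\times S^1$. Each of $H$ and $H'$ is the product of a pair of pants with an interval, attached along the annuli over two of its boundary circles. By Lemma~\ref{lem:handles}, each contributes one 1-handle.

Now $(R\times S^1)\cup U$ is a solid torus, and $R'\times S^1$ is a product $T^2\times[0,1]$. Let $\tau=\{\mathrm{pt}\}\times[0,1]$ be an arc of this product that misses $E$, and let $X$ be a thin product neighborhood of $\tau$. Then $X$ is a 1-handle attached to the solid torus. The closure $Y$ of $(R'\times S^1)\setminus X$ is a one-holed torus times an interval, which is a genus 2 handlebody. Hence
\[
W=(R\times S^1)\cup U\cup H\cup X\qquad\text{and}\qquad W'=Y\cup H'
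\]
are genus 3 handlebodies forming a Heegaard splitting of $M_n$. The cocore of $X$ is a nonseparating disk in $W$ that misses $E$. The cocore of the 1-handle contributed by $H'$ is a nonseparating disk in $W'$ that lies in $E$. These disks are essential and disjoint, so $W\cup W'$ is weakly reducible. Theorem~\ref{thm:main} is proved.\qed

\section{Further examples: higher genus}
\label{sec:higher}

Each additional hole in $S$ can be made to raise by one the genus of both splittings and the number of generators of the homology.

\begin{thm}
\label{thm:higher}
For every $g\geq3$, infinitely many closed, orientable 3-manifolds have Heegaard genus $g$ and possess both a strongly irreducible and a weakly reducible Heegaard splitting of genus $g$.
\end{thm}

\begin{proof}
We may assume that $m=g-3\geq1$. Fix $n\geq2$ and put $p=6n+1$. View $S^1\times S^2$ as the double of a solid torus, and let $J$ be a simple closed curve on the Heegaard torus that winds $p$ times around each side. The torus cuts the exterior $E_J$ of $J$ along an annulus into two solid tori. If $u$ and $v$ are their cores, then
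\[
H_1(E_J)=\langle u,v\mid pu=pv\rangle\cong\Z u\oplus\Z/p,
\]
and the boundary curves of the annulus represent $\pm pu$. Killing the meridian of $J$ yields $H_1(S^1\times S^2)=\Z$, so the meridian generates the summand $\Z/p$.

Let $S$ be a torus with holes $c,d_0,\dots,d_m$. Following step (1), glue $E$ to $d_0\times S^1$ and a copy of $E_J$ to $d_j\times S^1$ for each $j\geq1$, always with the circles $\{\mathrm{pt}\}\times S^1$ as meridians. Write $u_j$ for the class $u$ in the $j$th copy. Choose orientations so that $c=d_0+\dots+d_m$, $d_0=6t$ and $d_j=pu_j$. Let $M$ be the result of filling $c\times S^1$ along $t+nc$. By Proposition~\ref{pro:SI}, $M$ has a strongly irreducible splitting of genus $m+3=g$.

The group $H_1(M)$ is the direct sum of $\Z^2$ and the abelian group generated by $t,u_1,\dots,u_m$ subject to
\[
pt=0,\qquad t+n\bigl(6t+p(u_1+\dots+u_m)\bigr)=0.
\]
Given the first relation, the second says that $np(u_1+\dots+u_m)=0$. Thus
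\[
H_1(M)\cong\Z^{m+1}\oplus\Z/p\oplus\Z/np.
\]
This maps onto $(\Z/p)^g$, so $M$ has Heegaard genus $g$. The order of the torsion subgroup determines $n$, so we obtain infinitely many manifolds.

For the weakly reducible splitting, repeat the construction of Section~\ref{sec:proof} with $d_0$ in place of $d$. Place the holes $d_1,\dots,d_m$ along one of the two arcs separating $R$ from $R'$, away from $\tau$. Then $R$ and $R'$ are still annuli, and each meets each new hole in one arc.

Divide $J$ into two arcs and push them to opposite sides of the Heegaard torus. The torus now cuts $E_J$ into two exteriors of a boundary-parallel arc in a solid torus. Each is the product of a pair of pants with an interval, meeting $\del E_J$ in the meridional annulus over one boundary circle. In each copy of $E_J$, assign one of these pieces to $W$ and the other to $W'$, isotoping them so that they are attached to $R\times S^1$ and $R'\times S^1$ respectively. By Lemma~\ref{lem:handles}, both handlebodies gain $m$ 1-handles, so the splitting has genus $g$. The two disks found in Section~\ref{sec:proof} remain disjoint and nonseparating, so it is weakly reducible.
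\end{proof}

\end{document}
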